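\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Injecting cones over Segre-Veronese varieties]{Injecting cones over Segre-Veronese varieties\\ into small affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
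\subjclass[2020]{13A50, 14F20, 14M25}
\keywords{Segre-Veronese varieties, separating invariants, injective morphisms, \'etale cohomology}

\begin{document}

\begin{abstract}
Linear projection maps the affine cone over a $D$-dimensional projective variety injectively to $\Af^{2D+2}$. Dufresne and Jeffries conjectured that $\Af^{2D+1}$ suffices for Segre-Veronese varieties. We prove this in every characteristic, and show that with two or more factors at least $2D$ coordinates are needed. The minimum is $2D+1$ when the degrees share a prime factor other than the characteristic. It is $2D$ for Segre varieties, in characteristic zero or large characteristic. In particular, a $D$-dimensional product of two or more complex projective spaces maps injectively to $\PP^{2D-1}$, and to no smaller projective space.
\end{abstract}

\maketitle

\section{Introduction}

The affine cone $Y$ over a projective variety of dimension $D$ can have arbitrarily large embedding dimension, but a general linear map to $\Af^{2D+2}$ is injective on it. A set of functions defining an injective morphism on $Y$ is called a \emph{separating set}. When $Y$ is the quotient of a representation by a reductive group, this is the usual notion from invariant theory. Dufresne and Jeffries \cite{DJ} studied the following problem.

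\begin{ques}\label{q}
How small can a separating set be for the affine cone over a Segre-Veronese variety?
\end{ques}

We work over an algebraically closed field $\kk$ of characteristic $p\geq0$. Fix positive integers $d_1,\dots,d_r$ and $\ba=(a_1,\dots,a_r)$, and put
\[X=\PP^{d_1}\times\dots\times\PP^{d_r},\qquad D=d_1+\dots+d_r.\]
In the notation of \cite{DJ}, $d_i=n_i-1$ and $2D=2\sum n_i-2r$. We answer Question~\ref{q} to within one in all cases, and exactly in many.

\begin{thm}\label{thm-main}
Let $Y$ be the affine cone over $X$ in the embedding given by $\OO(\ba)$, and let $s$ be the least size of a separating set for $Y$. Then
\begin{enumerate}
\item $s\leq 2D+1$, always;\label{m1}
\item $s\geq 2D$, if $r\geq2$;\label{m2}
\item $s=2D+1$, if some prime other than $p$ divides every $a_i$;\label{m3}
\item $s=2D$, if $r\geq2$, every $a_i$ is $1$ or a power of $p$, and either $p=0$ or at most one $d_i$ is $\geq p$;\label{m4}
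\item $s=2D$, if $p=0$, $X=\PP^1\times\PP^n$ and $\ba=(a,1)$, where $a\leq n+1$ and $a,n$ are not both even.\label{m5}
\end{enumerate}
\end{thm}

Part (\ref{m1}) is \cite[Conjecture~4.9]{DJ}. By (\ref{m3}) and (\ref{m4}), both general bounds are attained for every product of two or more projective spaces in characteristic zero. We also obtain the answer to the projective form of the question.

\begin{cor}\label{cor-proj}
Let $r\geq2$, and suppose that $p=0$ or that at most one $d_i$ is $\geq p$. The least $m$ for which there is an injective morphism $X\to\PP^m$ is $2D-1$.
\end{cor}

Let us compare this with earlier work. In \cite[Theorem~1.1]{DJ}, $s$ is determined for Veronese varieties (the upper bound being from \cite{Du}) and for Segre varieties with two factors. For other Segre varieties the bounds there are $2D+2-2\min d_i\leq s\leq 2D+2$. That theorem also asserts that $s\geq2D+1$ as soon as one $a_i$ is neither $1$ nor a power of $p$. G\"orlach \cite{Go} showed that this fails for $\OO(2,1)$ on $\PP^1\times\PP^1$, which is the first nontrivial case of (\ref{m5}), and observed that the argument of \cite{DJ} applies when the $a_i$ are equal.

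G\"orlach works over $\mathbb C$, with separating sets consisting of sections of $\OO(\ba)$. For such sets he proves the lower bound $2D+1-\min d_i$ in general, and the lower bound $2D+1$ when $\gcd(\ba)>1$. He verifies the conjecture in special families with at most three factors, including $\OO(a,1)$ on $\PP^1\times\PP^n$ and $\OO(1,1,1)$ on $\PP^1\times\PP^1\times\PP^n$; see \cite[Theorem~1.5]{Go}. The lower bound in (\ref{m3}) extends his to arbitrary separating sets and all characteristics. The main new content of that part is the matching upper bound.

Two things remain open. Outside the cases listed and the cases with $r\leq 2$ settled in \cite{DJ}, we do not decide between $2D$ and $2D+1$. Also, the functions we construct for (\ref{m1}) are not homogeneous. Thus we do not settle the stronger form of the conjecture considered in \cite{Go}, which asks for sections of $\OO(\ba)$, apart from the cases in (\ref{m4}), (\ref{m5}) and Example~\ref{eg-equal}.

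The proof of (\ref{m1}) uses a two-dimensional torus acting on $Y$. We start from an equivariant finite map $Y\to\Af^{D+1}$ and separate the points of its fibers. One family of $D-1$ functions deals with points in different orbits, and a second family with points in the same orbit. We add the two families together, with a cyclic shift of the indices, and one further function repairs the remaining failures. Adding functions that do their work on different strata is familiar from bounds on arithmetic rank \cite{SV}. The repair is made possible by a count of valuations in the manner of Bieri and Groves \cite{BG}. For the lower bounds we follow \cite{DJ15,DJ} in studying the equations of the diagonal cohomologically. We compute on the ruled join, as is customary for connectedness and Barth-type theorems \cite{FL}.

Section~\ref{sec-setup} introduces the torus action and the finite map. Section~\ref{sec-fibers} constructs the two families of functions. The upper bounds are proved in Section~\ref{sec-upper}, and the lower bounds in Section~\ref{sec-lower}.

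\section{Set up and notation}\label{sec-setup}

Write $[n]=\{1,\dots,n\}$. The ring $\kk[Y]$ is spanned by the monomials in the variables $x_{ij}$, for $i\in[r]$ and $0\leq j\leq d_i$, that have degree $na_i$ in the $i$th group of variables for all $i$ and some $n\geq0$. We call $n$ the \emph{degree} of such a monomial. A point $y\neq0$ of $Y$ is represented by nonzero vectors $x_i=(x_{i0},\dots,x_{id_i})$. These are unique up to rescalings $x_i\mapsto\kappa_ix_i$ with $\prod\kappa_i^{a_i}=1$. Put $\supp(y)=\{(i,j)\mid x_{ij}\neq0\}$.

Let $N=a_1\cdots a_r$, and give $x_{ij}$ the \emph{weight} $jN/a_i$. The torus $T=(\kk^*)^2$ acts on $Y$ so that a monomial $u$ of degree $n$ and weight $\omega$ satisfies
\[u(\tau y)=\chi_u(\tau)u(y),\qquad \chi_u(\tau_1,\tau_2)=\tau_1^n\tau_2^\omega.\]
A function is \emph{bihomogeneous} if it transforms by a character of $T$. The ideal of a closed $T$-stable set is spanned by bihomogeneous functions. The stabilizer $T_y$ is the common kernel of the characters of the monomials not vanishing at $y$, so it depends only on $\supp(y)$.

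For $\bm=(m_1,\dots,m_r)$ with $0\leq m_i\leq d_i$, put $|\bm|=\sum m_i$ and $v_\bm=\prod_i x_{im_i}^{a_i}$. For $0\leq M\leq D$ put $P_M=\sum_{|\bm|=M}v_\bm$. This function has character $\chi_M(\tau)=\tau_1\tau_2^{NM}$, and
\begin{equation}\label{eq-P}
\sum_{M=0}^DP_Mt^M=f_1(t)\cdots f_r(t),\qquad\text{where }f_i(t)=\sum_{j=0}^{d_i}x_{ij}^{a_i}t^j.
\end{equation}
Hence the $P_M$ have no common zero but the origin, and
\[\pi=(P_0,\dots,P_D)\colon Y\longrightarrow B=\Af^{D+1}\]
is a finite $T$-equivariant morphism. We regard functions on $B$ as functions on $Y$.

For $y\neq0$, let $m_i^-(y)$ and $m_i^+(y)$ be the least and greatest $j$ with $x_{ij}\neq0$. By \eqref{eq-P}, the numbers $\lambda=|\bm^-(y)|$ and $\mu=|\bm^+(y)|$ are the least and greatest $M$ with $P_M(y)\neq0$. In particular they depend only on $\pi(y)$.

Let $A\subseteq B$ be the union of the coordinate axes. If $0\neq\pi(y)\in A$, then $\bm^-(y)=\bm^+(y)=\bm$, say, and the only monomials not vanishing at $y$ are the powers of $v_\bm$. So $y$ is determined by $\bm$ and $\pi(y)$, and $T_y=T_{\pi(y)}$.

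If $b\in B\setminus A$, then $T_b$ lies in the kernels of two different $\chi_M$. It is therefore contained in the finite group
\[H=\{\tau\in T\mid \tau^K=1\},\qquad K=N\cdot D!\,,\]
and it is cyclic, because $\tau\mapsto\tau_2$ is injective on it. In particular, all orbits in $B\setminus A$ and in $\pi^{-1}(B\setminus A)$ have dimension two.

\begin{lem}\label{lem-monomial}
Let $y\in Y$ and $b=\pi(y)\notin A$. There is a monomial $u\in\kk[Y]$, depending only on $\supp(y)$ and $T_b$, such that $u(y)\neq0$ and $\chi_u(\tau)\neq1$ for all $\tau\in T_b\setminus T_y$.
\end{lem}

\begin{proof}
Restrict to $T_b$ the characters of the monomials that do not vanish at $y$. They form a submonoid of a finite cyclic group, hence a cyclic group, and their common kernel is $T_y$. Choose $u$ to give a generator.
\end{proof}

\section{The fibers of the finite map}\label{sec-fibers}

In this section $D\geq2$. The pairs of points left unseparated by $\pi$ form the variety
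\[R=\{(y,y')\in Y\times Y\mid \pi(y)=\pi(y'),\ y\neq y'\},\]
on which $T$ acts diagonally. We say that such a pair \emph{lies over} $\pi(y)$, and we also write $\pi$ for this map $R\to B$. The maps from $R$ to $Y$ and to $B$ have finite fibers. For $g\in\kk[Y]$, put $\delta g(y,y')=g(y)-g(y')$. On $R$ we have $\delta(eg)=e\,\delta g$ whenever $e\in\kk[B]$.

Split $R$ into the two $T$-stable sets
\[\Gamma=\{(y,y')\in R\mid y'\in Ty\},\qquad\Omega=R\setminus\Gamma.\]
A pair in $\Gamma$ over $b$ has the form $(y,\tau y)$ with $\tau\in T_b\setminus T_y$. This forces $b\notin A$ and $\tau\in H$. So $\Gamma$ is closed in $R$.

\subsection{Points in different orbits}

Given $Q_1,\dots,Q_{D-1}\in\kk[Y]$ and $I\subseteq[D-1]$, let $\Omega_I$ be the subset of $\Omega$ on which $\delta Q_M=0$ for all $M\in I$.

\begin{prop}\label{prop-Q}
There are bihomogeneous $Q_1,\dots,Q_{D-1}\in\kk[Y]$ such that:
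\begin{enumerate}
\item every $\delta Q_M$ vanishes on $\Gamma$;
\item $\dim\Omega_I\leq D+1-|I|$ for every $I\subseteq[D-1]$;
\item if $(y,y')\in\Omega_{[D-1]}$, then $\pi(y)\notin A$ and $\supp(y)=\supp(y')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_{M,n}$ be the span of the monomials of degree $n$ and weight $nNM$. Then $\bigoplus_nE_{M,n}$ is the ring of invariants of the one-dimensional torus $T_M=\ker\chi_M$, so it is finitely generated. Fix a positive multiple $n$ of $K$ such that $\bigoplus_kE_{M,kn}$ is generated by $E_{M,n}$ for every $M\in[D-1]$. We take the $Q_M$ to be general elements of the spaces $E_{M,n}$. They are $H$-invariant, which gives (1).

Suppose that $(y,y')\in R$ and $\lambda<M<\mu$. The functions $P_\lambda$ and $P_\mu$ are nonzero at both points and have $T_M$-weights of opposite signs. So the orbits $T_My$ and $T_My'$ are closed, and the invariant $P_\lambda^{\mu-M}P_\mu^{M-\lambda}$ does not vanish on them. If all of $E_{M,n}$ agrees at $y$ and $y'$, the two points have the same image in $\operatorname{Proj}\kk[Y]^{T_M}$. Since invariants separate closed orbits, a scalar multiple of $y'$ then lies in $T_My$, and so $y'\in Ty$.

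Thus at a pair in $\Omega$ with $\lambda<M<\mu$, the equation $\delta Q_M=0$ is a nontrivial linear condition on $Q_M$. A dimension count on the incidence variety gives the following.

\smallskip\noindent
$(*)$ Let $V\subseteq\Omega$ be a fixed locally closed set on which $\lambda$ and $\mu$ are constant, and let $I'$ be a set of integers strictly between them. For general $Q_M$, we have $\dim(V\cap\Omega_{I'})\leq\dim V-|I'|$.
\smallskip

We use $(*)$ only finitely many times. The set $\Omega^{\lambda,\mu}$ of pairs in $\Omega$ with given $\lambda$ and $\mu$ lies over a coordinate subspace, so it has dimension at most $\mu-\lambda+1$. If $\lambda=\mu$, this is already less than $D+1-|I|$. If $\lambda<\mu$, at most $D-(\mu-\lambda)$ elements of $I$ fail to lie strictly between $\lambda$ and $\mu$, and $(*)$ gives
\[\dim(\Omega^{\lambda,\mu}\cap\Omega_I)\leq(\mu-\lambda+1)-\bigl(|I|-D+\mu-\lambda\bigr)=D+1-|I|.\]
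This proves (2).

For (3), let $c_\bm$ be the coefficient of $v_\bm^n$ in $Q_{|\bm|}$. We may assume that these coefficients are distinct. The only monomial of degree $n$ and weight $nN\lambda$ that does not vanish at $y$ is $v_{\bm^-(y)}^n$. Hence
\[Q_\lambda(y)=c_{\bm^-(y)}P_\lambda(y)^n\qquad\text{if }\lambda\in[D-1].\]
If $\lambda$ is $0$ or $D$, there is only one $\bm$ with $|\bm|=\lambda$. So every pair in $\Omega_{[D-1]}$ has $\bm^-(y)=\bm^-(y')$, and in the same way $\bm^+(y)=\bm^+(y')$. Since $y\neq y'$, it follows that $\pi(y)\notin A$, that is, $\lambda<\mu$.

Say that $y$ \emph{has a gap} if $x_{ij}=0$ for some $(i,j)$ with $m_i^-(y)<j<m_i^+(y)$. The points with given $\bm^-$ and $\bm^+$ form an irreducible variety of dimension $\mu-\lambda+1$, and those with a gap form a proper closed subset. So the pairs in $\Omega^{\lambda,\mu}$ in which either point has a gap form a $T$-stable set of dimension at most $\mu-\lambda$. Apply $(*)$ to its pieces, with all $\mu-\lambda-1$ intermediate indices. We find that it meets $\Omega_{[D-1]}$ in a $T$-stable set of dimension at most one. All orbits here have dimension two, so this intersection is empty. Thus neither $y$ nor $y'$ has a gap, and their supports agree.
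\end{proof}

We fix such functions $Q_M$ from now on.

\subsection{Points in the same orbit}

\begin{prop}\label{prop-W}
There are closed $T$-stable sets
\[B=S_0\supseteq S_1\supseteq\dots\supseteq S_{D-1}\supseteq A,\]
disjoint finite index sets $\II_1,\dots,\II_{D-1}$, and bihomogeneous functions $e_\alpha\in\kk[B]$ and $w_\alpha\in\kk[Y]$ for $\alpha\in\bigcup\II_j$, such that for each $j\in[D-1]$:
\begin{enumerate}
\item $\dim S_j\leq D+1-j$ and $\pi(\Omega_{[j]})\subseteq S_j$;
\item $e_\alpha$ vanishes on $S_j$ for all $\alpha\in\II_j$;
\item at each pair in $\Gamma$ over $S_{j-1}\setminus S_j$, exactly one of the products $e_\alpha\,\delta w_\alpha$ with $\alpha\in\II_j$ is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $S=S_{j-1}$ has been constructed, and put $k=D+2-j\geq3$. Let $V_\alpha$, for $\alpha\in\II_j$, be the $k$-dimensional irreducible components of $\pi^{-1}(S)$. They are $T$-stable. On a dense $T$-stable open subset $V_\alpha^\circ\subseteq V_\alpha$, both $\supp(y)$ and $T_{\pi(y)}$ are constant, and $\pi(y)\notin A$. Let $u_\alpha$ be the monomial given there by Lemma~\ref{lem-monomial}.

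Choose a bihomogeneous $\rho_\alpha\in\kk[Y]$ that vanishes on $V_\alpha\setminus V_\alpha^\circ$ and on all other components of $\pi^{-1}(S)$, but not on all of $V_\alpha$. Replacing it by its $K$th power, we may assume that it is $H$-invariant. Put $w_\alpha=\rho_\alpha u_\alpha$. If $(y,\tau y)\in\Gamma$ with $y\in V_\alpha$ and $\rho_\alpha(y)\neq0$, then
\begin{equation}\label{eq-w}
\delta w_\alpha(y,\tau y)=(1-\chi_{u_\alpha}(\tau))\,w_\alpha(y)\neq0,
\end{equation}
while $w_\beta$ vanishes at both points for every other $\beta\in\II_j$.

Let $S'$ be the union of $A$, the closure of $\pi(\Omega_{[j]})$, the images of the components of $\pi^{-1}(S)$ of dimension less than $k$, and the sets $\pi(V_\alpha\cap\{\rho_\alpha=0\})$. This is a closed $T$-stable subset of $S$. It has dimension less than $k$, by Proposition~\ref{prop-Q}(2). For each $k$-dimensional component $\Sigma$ of $S$, choose a bihomogeneous $e_\Sigma\in\kk[B]$ that vanishes on $S'$ and on the other components of $S$, but not on all of $\Sigma$. Let $S_j$ be the common zero set of the $e_\Sigma$ in $S$, and put $e_\alpha=e_{\pi(V_\alpha)}$. Then $S'\subseteq S_j$, and (1) and (2) hold.

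Finally, suppose that $\pi(y)\in S\setminus S_j$. Then $y\in V_\alpha$ and $\rho_\alpha(y)\neq0$ for some $\alpha$. Some $e_\Sigma$ is nonzero at $\pi(y)$, and necessarily $\Sigma=\pi(V_\alpha)$. So (3) follows from \eqref{eq-w}.
\end{proof}

Put $C=S_{D-1}$. Since $\dim C\leq2$, the set $C\setminus A$ is a finite union of two-dimensional orbits, each open in $C$. For each of these orbits, take a bihomogeneous function that is nonzero on it and vanishes on the rest of $C$. The sum of these functions is an element $\phi\in\kk[B]$ whose zero set in $C$ is exactly $A$.

\begin{lem}\label{lem-last}
There is $w\in\kk[Y]$ such that $\delta w\neq0$ at every pair $(y,y')\in R$ over $C\setminus A$ with $\supp(y)=\supp(y')$.
\end{lem}

\begin{proof}
The set $\pi^{-1}(C\setminus A)$ is a finite union of two-dimensional orbits $O$, each open and closed in it. Let $u_O$ be the monomial of Lemma~\ref{lem-monomial} for the points of $O$. Let $w_0$ be the regular function on $\pi^{-1}(C\setminus A)$ that equals $c_Ou_O$ on $O$, for general constants $c_O$.

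By the choice of $u_O$, the function $w_0$ separates distinct points of $O$ in the same fiber of $\pi$. Now let $O\neq O'$ have the same support and the same image in $B$. Then $u_O=u_{O'}=u$. The ratio $u(y)/u(y')$ is $T$-invariant on $R\cap(O\times O')$, which is a finite union of orbits. So it takes finitely many values there, and $w_0$ separates these pairs when $c_{O'}/c_O$ is general.

For large $m$, the function $\phi^mw_0$ extends to the affine variety $\pi^{-1}(C)$, and hence to $Y$. Let $w$ be such an extension.
\end{proof}

\section{Upper bounds on the size of separating sets}\label{sec-upper}

\subsection{The general bound}

We keep the notation of Section~\ref{sec-fibers}. Put $\II=\bigcup\II_j$. For a vector $\bk=(k_\alpha)_{\alpha\in\II}$ of positive integers and $j\in[D-1]$, define
\[W_j=\sum_{\alpha\in\II_j}e_\alpha^{k_\alpha}w_\alpha,\qquad G_j=Q_j+W_{j-1},\]
with the cyclic conventions $W_0=W_{D-1}$ and $\II_0=\II_{D-1}$. Whatever $\bk$ is, $W_j$ vanishes over $S_j$, and it separates the pairs in $\Gamma$ over $S_{j-1}\setminus S_j$. Let
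\[\NN_\bk=\{(y,y')\in R\mid \pi(y)\notin C,\ \ \delta G_j(y,y')=0\text{ for all }j\in[D-1]\}.\]
On $\Gamma$ we have $\delta G_j=\delta W_{j-1}$, and some $W_j$ separates any given pair in $\Gamma$ that is not over $C$. Hence $\NN_\bk\subseteq\Omega$.

Let $Z_\bk$ be the closure of $\pi(\NN_\bk)$ in $B$. The key step is to keep this set away from $C\setminus A$.

\begin{prop}\label{prop-exp}
For a suitable choice of $\bk$, we have $Z_\bk\cap C\subseteq A$.
\end{prop}

\begin{proof}
Let $\Phi$ be the finite family of bihomogeneous functions $P_M$, $\delta Q_j$, $e_\alpha$, $\delta w_\alpha$ on $Y\times_BY$. Partition $\Omega$ into $T$-stable locally closed strata according to which members of $\Phi$ vanish. The strata do not depend on $\bk$. For a stratum $V$, let $\Phi_V$ be the family of members of $\Phi$ that are nonzero on $V$.

Call $\delta Q_j$ and the products $e_\alpha^{k_\alpha}\delta w_\alpha$, for $\alpha\in\II_{j-1}$, the \emph{terms} of $\delta G_j$. Let $J=J(V)$ be the set of those $j$ for which some term of $\delta G_j$ is nonzero on $V$. Then $V\subseteq\Omega_{[D-1]\setminus J}$, so Proposition~\ref{prop-Q}(2) gives
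\begin{equation}\label{eq-dim}
\dim V\leq|J|+2.
\end{equation}

Suppose that $b\in(Z_\bk\cap C)\setminus A$. We show that this confines $\bk$ to a finite union of proper subvarieties of $\Af^{\II}_\QQ$.

The point $b$ lies in the closure of $\pi(\NN_\bk\cap V)$ for some stratum $V$. Here $J\neq\emptyset$, since otherwise $V$ would lie over $C$. As $Y\times_BY$ is finite over $B$, the closure of $\NN_\bk\cap V$ contains a point $z$ over $b$. Choose an irreducible curve in this closure that passes through $z$ and has its generic point in $\NN_\bk\cap V$. Let $\nu$ be the order of vanishing at a point above $z$ on the normalization of the curve. The following hold.
\begin{enumerate}
\item[(a)] $\nu(P_M)=\nu(P_{M'})=0$ for some $M\neq M'$, because $b\notin A$.
\item[(b)] $\nu(e_\alpha)>0$ for each $e_\alpha$ in $\Phi_V$, because $e_\alpha$ vanishes on $C$.
\item[(c)] For each $j\in J$, two nonzero terms of $\delta G_j$ have the same valuation, because $\delta G_j$ vanishes on the curve.
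\end{enumerate}

We claim that the vector $\underline\nu=(\nu(f))_{f\in\Phi_V}$ lies in one of finitely many rational linear subspaces of dimension at most $|J|$, and that these subspaces do not depend on $\bk$.

To see this, put $V'=V\cap\{P_M=P_{M'}=1\}$. The action map $T\times V'\to V$ has finite fibers, so $\dim V'\leq|J|$ by \eqref{eq-dim}. Extend $\nu$ to an algebraic closure $F$ of the function field of the curve. The generic point of the curve can be moved into $V'(F)$ by an element of $T(F)$. By (a), the coordinates of that element have valuation zero, so the move does not change $\underline\nu$.

Any $|J|+1$ members of $\Phi_V$ satisfy a nonzero polynomial relation over $\kk$ on $V'$. Fix one such relation for each choice of members, independently of $\bk$. At our $F$-point, two monomials of each relation have the same valuation. So the corresponding $|J|+1$ coordinates of $\underline\nu$ satisfy one of finitely many nontrivial linear equations over $\ZZ$. A linear subspace on which every $|J|+1$ coordinates are dependent has dimension at most $|J|$. This proves the claim.

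Let $E$ be such a subspace containing $\underline\nu$. For each $j\in J$, at least one of the two terms in (c) has the form $e_\alpha^{k_\alpha}\delta w_\alpha$, with $\alpha=\alpha(j)\in\II_{j-1}$. If $\theta_j$ denotes the other term, then (b) lets us write
\[k_{\alpha(j)}=\frac{\nu(\theta_j)-\nu(\delta w_{\alpha(j)})}{\nu(e_{\alpha(j)})}.\]
The right side is homogeneous of degree zero in $\underline\nu$. It involves at most one exponent $k_\beta$, where $\beta\in\II_{j-1}\setminus\{\alpha(j)\}$. Since the $\II_{j-1}$ are disjoint, $\beta$ is not any of the $\alpha(j')$.

Thus the $|J|$ exponents $k_{\alpha(j)}$ are given by rational functions of the other exponents and of a point of $\PP(E)$. As $\dim\PP(E)\leq|J|-1$, the vector $\bk$ lies in a subvariety of $\Af^{\II}_\QQ$ of dimension less than $|\II|$. This subvariety is determined by $V$, $M$, $M'$, $E$ and the chosen pairs of terms, and there are only finitely many such choices. The vectors of positive integers are Zariski dense, so one of them avoids all these subvarieties.
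\end{proof}

\begin{thm}\label{thm-upper}
The cone $Y$ has a separating set with at most $2D+1$ elements.
\end{thm}

\begin{proof}
If $D=1$, take $x_{10}^{a_1}$, $x_{10}^{a_1-1}x_{11}$ and $x_{11}^{a_1}$.

Let $D\geq2$, and choose $\bk$ as in Proposition~\ref{prop-exp}. The function $\phi$ vanishes on $Z_\bk\cap C$. By the Nullstellensatz, a power of $\phi$ can be written as $e+e'$, where $e\in\kk[B]$ vanishes on $Z_\bk$ and $e'\in\kk[B]$ vanishes on $C$. Then $e$ has no zero on $C\setminus A$. With $w$ as in Lemma~\ref{lem-last}, put
\[h=W_{D-1}+ew.\]
We claim that the $2D+1$ functions
\[P_0,\dots,P_D,\quad G_1,\dots,G_{D-1},\quad h\]
form a separating set. Suppose that they agree at two points $y\neq y'$. Then $(y,y')\in R$. Put $b=\pi(y)$.

Suppose first that $b\notin C$. Then $(y,y')\in\NN_\bk\subseteq\Omega$, and $e(b)=0$. From $\delta h=0$ we get $\delta W_{D-1}=0$, and then $\delta G_1=0$ gives $\delta Q_1=0$. So the pair lies in $\Omega_{[1]}$. If it lies in $\Omega_{[j]}$ with $j<D-1$, then $b\in S_j$, and $W_j$ vanishes at both points. Then $\delta G_{j+1}=0$ puts the pair in $\Omega_{[j+1]}$. By induction it lies in $\Omega_{[D-1]}$. Hence $b\in C$, a contradiction.

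Suppose now that $b\in C$. All the $W_j$ vanish at both points, so all the $\delta Q_j$ vanish at the pair. Hence the pair lies in $\Gamma$ or in $\Omega_{[D-1]}$. In either case $b\notin A$ and $\supp(y)=\supp(y')$; in the second case this is Proposition~\ref{prop-Q}(3). Lemma~\ref{lem-last} now gives $\delta h=e(b)\,\delta w\neq0$, again a contradiction.
\end{proof}

\subsection{Separating sets of size $2D$}

For Segre varieties there is a short explicit construction. Choose $c_1,\dots,c_r\in\kk$ linearly independent over the prime field, and put
\[\Theta_M=\sum_{|\bm|=M}(c_1m_1+\dots+c_rm_r)\,v_\bm.\]

\begin{prop}\label{prop-segre}
Suppose that every $a_i$ is $1$ or a power of $p$, and that $p=0$ or at most one $d_i$ is $\geq p$. Then the $2D$ functions
\[P_0,\dots,P_D,\quad\Theta_1,\dots,\Theta_{D-1}\]
form a separating set.
\end{prop}

\begin{proof}
The $P_M$ separate the origin from all other points, so let $y\neq0$. We have $\Theta_0=0$ and $\Theta_D=(\sum c_id_i)P_D$. Hence the given functions determine both the product $f_1\cdots f_r$ in \eqref{eq-P} and the rational function
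\[\frac{\sum_M\Theta_Mt^M}{t\sum_MP_Mt^M}=\sum_{i=1}^rc_i\frac{f_i'(t)}{f_i(t)}.\]
The residue of this function at $\xi\in\kk$ is $\sum c_i\ord_\xi f_i$. It determines the image of each $\ord_\xi f_i$ in the prime field. Since $0\leq\ord_\xi f_i\leq d_i$, this determines the integer $\ord_\xi f_i$ for all $i$, with at most one exception. The remaining order is read off from the product.

So the $f_i$ are determined up to scalars with product $1$. Elements of $\kk$ have unique $a_i$th roots, and therefore $y$ is determined.
\end{proof}

\begin{rmk}
For $(\PP^1)^3$ the proposition gives an injective morphism to $\PP^5$ by trilinear forms. An example in \cite[Section~2.1]{Go} states that no such morphism exists, on the ground that every line in $\PP^7$ meets a secant line. The center of the projection given here is a line that meets none.
\end{rmk}

\begin{eg}[Equal degrees]\label{eg-equal}
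Assume the condition on $p$ from Proposition~\ref{prop-segre}, and let $\ba=(a,\dots,a)$ with $a\geq2$. Then the bound $2D+1$ is achieved by sections of $\OO(\ba)$, through a triangular construction of the kind used for Veronese varieties in \cite{Du}.

Form the functions $P_M$ and $\Theta_M$ for the \emph{Segre} cone. Put $z_M=P_M$ for $0\leq M\leq D$, put $z_{2D-M}=\Theta_M$ for $M\in[D-1]$, and put $z_{2D}=0$. At a nonzero point, the first nonzero $z_j$ is $z_\lambda$, and $z_j=0$ for $j>2D-\lambda$. Define
\[F_k=\sum_{i\leq j,\ i+j=k}z_i^{a-1}z_j\qquad(0\leq k\leq2D).\]
The first nonzero $F_k$ is $F_{2\lambda}=z_\lambda^a$. For $\lambda<j\leq2D-\lambda$, the value $F_{\lambda+j}$ is $z_\lambda^{a-1}z_j$ plus a polynomial in $z_{\lambda+1},\dots,z_{j-1}$. So the $F_k$ determine the vector $(z_j)$ up to an $a$th root of unity, and hence they determine the point of $Y$.
\end{eg}

The value $2D$ also occurs in arbitrarily high degree.

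\begin{prop}\label{prop-scroll}
Let $p=0$, $X=\PP^1\times\PP^n$ and $\ba=(a,1)$, where $a\leq n+1$ and $a,n$ are not both even. Then $Y$ has a separating set of size $2D=2n+2$.
\end{prop}

\begin{proof}
Write the points of $Y$ as $\ell^a\otimes f$, where $\ell$ and $f$ are binary forms in $\xi,\eta$ of degrees $1$ and $n$. For $\ell=\alpha\xi+\beta\eta$, put $\partial_\ell=\beta\partial_\xi-\alpha\partial_\eta$. The map
\[\ell^a\otimes f\longmapsto(\ell^af,\ \partial_\ell^af)\]
is $\mathrm{SL}_2$-equivariant, and its target has dimension $(n+a+1)+(n-a+1)=2n+2$. It sends only the origin to zero.

Suppose that two distinct nonzero points have the same image. Their linear forms cannot be proportional. After a change of coordinates, and after moving scalars into the second factor, the points are $\xi^a\otimes f$ and $\eta^a\otimes\tilde f$. Then $f=\eta^ag$ and $\tilde f=\xi^ag$ for a nonzero form $g$ of degree $n-a$, and
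\[(-1)^a\partial_\eta^a(\eta^ag)=\partial_\xi^a(\xi^ag).\]
For a monomial $\xi^i\eta^j$ occurring in $g$, this says that
\[(-1)^a(j+1)\cdots(j+a)=(i+1)\cdots(i+a).\]
So $a$ is even and $i=j$. Then $n=a+2i$ is even too, contrary to hypothesis.
\end{proof}

\section{Lower bounds on the size of separating sets}\label{sec-lower}

Fix a prime $q\neq p$. All cohomology in this section is \'etale cohomology with coefficients in $\Lambda=\ZZ/q\ZZ$, and we omit Tate twists. For purity, Poincar\'e duality and Artin vanishing, see \cite[Chapter~VI]{Mi}. Artin vanishing and the Mayer-Vietoris sequence give the following criterion, which is also used in \cite[Section~5]{DJ}.

\begin{lem}\label{lem-artin}
If a variety $U$ of dimension $n$ is a union of $s$ affine open sets, then $H^i(U)=0$ for $i\geq n+s$.
\end{lem}

Let $\Delta\subseteq Y\times Y$ be the diagonal, and let
\[\JJ=\bigl((Y\times Y)\setminus\{0\}\bigr)/\kk^*\]
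be the ruled join of $X$ with itself. It is a projective variety of dimension $2D+1$. The image of $\Delta\setminus\{0\}$ is a copy $X_\Delta\subseteq\JJ$ of $X$.

\begin{lem}\label{lem-join}
If $r\geq2$, then $H^{4D}(\JJ\setminus X_\Delta)\neq0$. If $q$ divides every $a_i$, then $H^{4D+1}(\JJ\setminus X_\Delta)\neq0$.
\end{lem}

\begin{proof}
The cones $Y\times\{0\}$ and $\{0\}\times Y$ give two disjoint copies of $X$ in $\JJ$. Their complement $\JJ^\circ$ is smooth and contains $X_\Delta$. It is the $\mathbb G_m$-torsor over $X\times X$ attached to $\OO(\ba,-\ba)$.

The cohomology of $X$ vanishes above degree $2D$. So for $i\geq2D+2$, the compact support sequence and Poincar\'e duality give
\[H^i(\JJ)\cong H^i_c(\JJ^\circ)\cong H^{4D+2-i}(\JJ^\circ)^\vee.\]
This applies to $i=4D$ and $i=4D+1$. The Gysin sequence of the torsor reads
\[0\longrightarrow H^1(\JJ^\circ)\longrightarrow\Lambda\xrightarrow{(\ba,-\ba)}\Lambda^{2r}\longrightarrow H^2(\JJ^\circ).\]
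Therefore $\dim H^{4D}(\JJ)\geq2r-1$, and $H^{4D+1}(\JJ)\neq0$ if $q$ divides every $a_i$.

The subvariety $X_\Delta$ is smooth of codimension $D+1$ in $\JJ^\circ$. By purity we have exact sequences
\[H^{i-2D-2}(X)\longrightarrow H^i(\JJ)\longrightarrow H^i(\JJ\setminus X_\Delta).\]
For $i=4D$ the left term has dimension $r$, which is less than $2r-1$ when $r\geq2$. For $i=4D+1$ the left term is zero. Both assertions follow.
\end{proof}

\begin{thm}\label{thm-lower}
A separating set for $Y$ has at least $2D$ elements if $r\geq2$. It has at least $2D+1$ elements if some prime other than $p$ divides every $a_i$.
\end{thm}

\begin{proof}
Let $g_1,\dots,g_s$ be a separating set, not necessarily homogeneous. The variety $U=(Y\times Y)\setminus\Delta$ has dimension $2D+2$, and it is the union of the $s$ affine open sets $\{g_i(y)\neq g_i(y')\}$.

Let $m$ be the largest integer with $H^m(\JJ\setminus X_\Delta)\neq0$. Since $U$ is a $\mathbb G_m$-torsor over $\JJ\setminus X_\Delta$, the Gysin sequence gives
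\[H^{m+1}(U)\cong H^m(\JJ\setminus X_\Delta)\neq0.\]
By Lemma~\ref{lem-artin}, $m+1<2D+2+s$, that is, $s\geq m-2D$. Now apply Lemma~\ref{lem-join}. For the second assertion, take $q$ to be a prime other than $p$ that divides every $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (\ref{m1}) is Theorem~\ref{thm-upper}. Part (\ref{m2}) and the lower bound in (\ref{m3}) are Theorem~\ref{thm-lower}, and the upper bound in (\ref{m3}) is (\ref{m1}). Parts (\ref{m4}) and (\ref{m5}) follow from (\ref{m2}) together with Propositions~\ref{prop-segre} and~\ref{prop-scroll}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-proj}]
For $\ba=(1,\dots,1)$, the functions in Proposition~\ref{prop-segre} are multilinear forms. They define an injective morphism $X\to\PP^{2D-1}$.

Conversely, an injective morphism $X\to\PP^m$ is finite. It is therefore given by $m+1$ sections of an ample bundle $\OO(\ba)$, with no common zero. These sections form a separating set for the corresponding cone, so $m+1\geq2D$ by Theorem~\ref{thm-lower}.
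\end{proof}

\end{document}
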